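\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\H{{\mathcal H}}
\def\F{{\mathcal F}}
\def\SS{{\mathcal S}}
\def\PP{{\mathcal P}}
\def\A{{\mathbb A}}
\def\R{\mathbb{R}}
\def\T{\mathbb{S}^1}
\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\i{{\rm i}}
\def\gs{{\mathsf s}}
\def\gp{{\mathsf p}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Thermoelastic polygons]
{On the exponential stability\\ of thermoelastic polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper deals with the system of linear thermoelasticity
$$
\begin{cases}
u_{tt}-\mu\Delta u-(\lambda+\mu)\nabla\dv u+\delta\nabla\theta=0\\
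\theta_t-\gamma\Delta\theta+\delta\dv u_t=0
\end{cases}
$$
in a convex polygon, with Dirichlet conditions. For every polygon, and all but countably many
values of $\lambda/\mu$, we characterize exponential stability through the billiard
trajectories that miss the vertices. For right triangles the criterion reduces to the sign
of an explicit number. As a consequence, every material admits exponentially stable convex bodies,
although no smooth convex body has this property.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\Omega\subset\R^2$ be a bounded domain, occupied by a homogeneous isotropic body.
Its displacement $u$ and relative temperature $\theta$ obey the equations
\begin{equation}
\label{SYS}
\begin{cases}
u_{tt}-\mu\Delta u-(\lambda+\mu)\nabla\dv u+\delta\nabla\theta=0,\\
\theta_t-\gamma\Delta\theta+\delta\dv u_t=0,
\end{cases}
\end{equation}
where $\lambda,\mu,\gamma,\delta$ are strictly positive constants. We impose
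$$u=0\qquad\text{and}\qquad\theta=0\qquad\text{on }\partial\Omega.$$
The solutions form a contraction semigroup $S(t)$ on the energy space.
The body carries shear waves and pressure waves, whose speeds are in the ratio
$$\kappa=\sqrt{\frac{\mu}{\lambda+2\mu}}\in\Big(0,\frac1{\sqrt2}\Big).$$
Heat conduction acts on pressure waves only. A shear wave therefore loses energy only when
the boundary converts it, and the decay of $S(t)$ depends on the shape of $\Omega$.

\subsection{Smooth bodies}
In one dimension there are no shear waves, and the decay is exponential
(see e.g.\ \cite{HAN}). In higher dimension, Dafermos \cite{DAF} proved that all solutions
tend to zero unless the Lam\'e operator has a divergence-free Dirichlet eigenfunction.
Uniform decay has been studied in \cite{HLP,KOC,LZ,BL}. In particular, Koch \cite{KOC} and
Lebeau and Zuazua \cite{LZ} showed that a smooth convex body is {\it never} exponentially stable.
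For smooth plane domains, \cite{LZ} also gives a sufficient and almost necessary condition in terms of
shear rays, along with a nonconvex example, due to D.\ Hulin, where it holds.
The three-dimensional case, in which polarization plays a role, is treated by
Burq and Lebeau \cite{BL}.

\subsection{Bodies with corners}
A smooth convex body traps shear waves along its diameter, and also close to its boundary.
Both mechanisms may be absent in a polygon. On the other hand, the propagation theorems
behind \cite{LZ,BL} do not apply at a vertex, and to our knowledge it has remained open
whether any polygon is exponentially stable. Corners are delicate already for the scalar
wave equation. The result of \cite{HHM} on eigenfunctions, for instance, requires observing
a neighborhood of all the vertices, and waves travelling from vertex to vertex need
a separate analysis \cite{FHH}. In our problem no dissipation is located at the vertices,
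and shear and pressure waves are coupled there.

\subsection{The result}
From now on, $\Omega$ is a bounded open convex polygon.
A {\it trajectory} is a finite billiard path $x_0x_1\ldots x_N$ in $\overline\Omega$
whose reflection points $x_1,\ldots,x_{N-1}$ are not vertices.
A reflection with angle of incidence $\iota$, measured from the normal, is {\it converting} if
$$0<|\sin\iota|<\kappa.$$
These are the angles at which a plane shear wave generates a pressure wave travelling into the body.
A trajectory is {\it isothermal} if none of its reflections is converting.
We consider the condition
\begin{equation}
\tag{G}\label{G}
\text{the isothermal trajectories have a bounded number of reflections.}
\end{equation}
In Section~\ref{Bil} we attach to $\Omega$ an explicit set of {\it resonant} values of $\kappa$,
which is at most countable. Our main result is the following.

\begin{theorem}
\label{MAIN}
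Let $\kappa$ be nonresonant. Then $S(t)$ is exponentially stable if and only if \eqref{G} holds.
Condition \eqref{G} is necessary for resonant $\kappa$ as well.
\end{theorem}

Thus diffraction does not enter the criterion. For a right triangle with smallest angle $\alpha$,
everything is decided by the number
$$\chi=\kappa-\sin\alpha.$$

\begin{theorem}
\label{TRI}
Fix the material, and let $\Omega$ be a right triangle.
If $\chi\leq0$, then $S(t)$ is not exponentially stable.
If $\chi>0$, then $S(t)$ is exponentially stable, with the possible exception of countably many values of $\alpha$.
\end{theorem}

In particular, exponentially stable convex bodies exist for all $\lambda,\mu,\gamma,\delta$.
We do not know whether \eqref{G} is sufficient when $\kappa$ is resonant.

The main difficulty lies in ruling out beams that run forever from vertex to vertex.
A vertex cuts such a beam into a left and a right half, which may mix again before the next vertex is reached.
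We use a quadratic functional that is preserved by cuts and reflections, and decreases
during free flight. In a stationary regime it cannot decrease, and this prevents the two halves from mixing.
Each half then follows an ordinary billiard trajectory.

\subsection*{Plan of the paper}
Section~\ref{Bil} defines the resonant values, and Section~\ref{FSN} fixes the functional setting.
The monotone functional is studied in Section~\ref{Aux}, and the boundary values of
quasimodes in Section~\ref{Qua}. The two implications of Theorem~\ref{MAIN}
are proved in Sections~\ref{Suf} and~\ref{Nec}, and Theorem~\ref{TRI} in Section~\ref{Tri}.

\section{Diagonals and Resonances}
\label{Bil}

\noindent
A {\it diagonal} is a trajectory whose endpoints are vertices. The sides of $\Omega$ count as isothermal diagonals.
We recall two consequences of unfolding. Firstly, a diagonal is determined by its endpoints and
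the sequence of sides that it meets. Hence there are countably many diagonals and,
under \eqref{G}, finitely many isothermal ones. Secondly, a trajectory has at most $\pi/\beta+1$
consecutive reflections on two sides forming an angle $\beta$.

Let $x$ be a vertex with interior angle $\beta$. We call $D_x$ the set of the numbers $\omega\cdot\tau$,
where $\omega$ is the initial unit velocity of an isothermal diagonal issuing from $x$, and $\tau$ is
a unit vector pointing from $x$ along a side. For $k\in\{1,\kappa\}$, let
$$T_k(\eta)=\eta\cos\beta+\sqrt{k^2-\eta^2}\,\sin\beta,\qquad -k<\eta<k\cos\beta.$$
Equivalently, $T_k(k\cos\phi)=k\cos(\phi-\beta)$ for $\beta<\phi<\pi$.
So a wave vector of length $k$, leaving one side with tangential component $\eta$, meets the other side with
tangential component $T_k(\eta)$, both sides being oriented away from $x$. Direct calculations give
\begin{equation}
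\label{MONO}
T_k(\eta)-\eta\geq2\kappa\sin^2\frac\beta2,\qquad
\partial_\eta T_k>0,\qquad\partial_\beta T_k>0,\qquad\partial_k T_k>0.
\end{equation}

\begin{definition}
The value $\kappa$ is {\it resonant} if, for some vertex $x$, a finite composition of the maps $T_1$ and $T_\kappa$,
containing $T_\kappa$ at least once, sends a point of $-D_x$ to a point of $D_x$.
\end{definition}

In other words, two isothermal diagonals are connected across a corner by a chain of arbitrarily short waves,
one of which is a pressure wave. Such a wave has no time to be damped.

\begin{lemma}
For a given $\Omega$, there are at most countably many resonant values.
\end{lemma}

\begin{proof}
Each $D_x$ lies in a countable set independent of $\kappa$. Fix a composition and its initial point.
Its value is defined for $\kappa$ in an open set, and has strictly positive derivative in $\kappa$ by \eqref{MONO}.
Hence it equals a prescribed number only at isolated points.
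\end{proof}

\begin{remark}
Those isolated points solve semialgebraic equations. Therefore $\kappa$ is nonresonant whenever it is
transcendental over the field generated by the coordinates of the vertices.
\end{remark}

\section{Functional Setting and Notation}
\label{FSN}

\subsection{The semigroup}
Rescaling $t$ and $\theta$, we assume $\mu=1$, so that the Lam\'e operator is
$$L=\Delta+(\kappa^{-2}-1)\nabla\dv.$$
All spaces are complex, $\|\cdot\|$ is the $L^2$-norm, and the dot product is bilinear. We write
$\xi^\perp=(-\xi_2,\xi_1)$ and $\curl u=\nabla^\perp\cdot u$.
With Dirichlet conditions, $M=-L$ is a strictly positive selfadjoint operator.
On a convex polygon its domain is $(H^2\cap H_0^1)^2$, and $\|u\|_{H^2}\leq C\|Lu\|$ (see \cite{BS}).
The energy space $\H=H_0^1(\Omega)^2\times L^2(\Omega)^2\times L^2(\Omega)$ is normed by
$$\|(u,v,\theta)\|_\H^2=\|\curl u\|^2+\kappa^{-2}\|\dv u\|^2+\|v\|^2+\|\theta\|^2.$$
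The generator of $S(t)$ is
$$\A(u,v,\theta)=(v,\,Lu-\delta\nabla\theta,\,\gamma\Delta\theta-\delta\dv v),$$
defined for $u,\theta\in H^2\cap H_0^1$ and $v\in H_0^1$. It has compact resolvent, and
\begin{equation}
\label{DISS}
{\rm Re}\,\langle\A z,z\rangle_\H=-\gamma\|\nabla\theta\|^2.
\end{equation}
By the theorem of Gearhart and Pr\"uss \cite{PRU}, $S(t)$ is exponentially stable if and only if
there is $c>0$ such that
\begin{equation}
\label{PRUSS}
\|\i\sigma z-\A z\|_\H\geq c\|z\|_\H
\end{equation}
for all $\sigma\in\R$ and all $z$ in the domain of $\A$.

\begin{lemma}
\label{NOEIG}
The operator $\A$ has no eigenvalues on the imaginary axis.
\end{lemma}

\begin{proof}
If $\A z=\i\sigma z$, then $\theta=0$ by \eqref{DISS}. The case $\sigma=0$ is trivial. Otherwise,
$\dv u=0$ and $\Delta u+\sigma^2u=0$. Near an interior point of a side lying on $\{x_2=0\}$, the odd extension of $u$
solves the same Helmholtz equation. It is thus analytic, and so divergence-free.
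Since $\partial_1u_1$ is odd and $\partial_2u_2$ is even, both vanish.
Hence $u_2=0$ near that point, and then in $\Omega$. Two nonparallel sides give $u=0$.
\end{proof}

\subsection{Semiclassical notation}
The parameter $h>0$ runs along a sequence tending to zero. We omit it from the notation,
and pass to subsequences freely. For $F\in L^2(\R^2)$ supported in a fixed ball, let
$$\F F(\xi)=h^{-1/2}\int F(x)\e^{-\i\xi\cdot x/h}\,\d x.$$
The Plancherel theorem on lines transversal to $\xi$ gives the estimate of Agmon and H\"ormander \cite{AH}
\begin{equation}
\label{AH}
\|\F F(\rho\,\cdot)\|_{L^2(\T)}\leq C\rho^{-1/2}\|F\|,\qquad\rho>0.
\end{equation}
For a function of one variable we set $\hat q(\eta)=h^{-1/2}\int q(s)\e^{-\i\eta s/h}\,\d s$.

A bounded sequence $q$ in $L^2(\R)^m$ with fixed compact support has, up to a subsequence, a semiclassical measure $\nu$
(see \cite{GL,ZWO}). This is a nonnegative matrix measure in $(s,\eta)$ such that
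$\|a(s,hD)q\|^2\to\int a\,\d\nu\,a^*$ for every row symbol $a\in C_c^\infty$.
Its $\eta$-marginal is the vague limit of $(2\pi)^{-1}\hat q\hat q^*\d\eta$.
For a vector $a(\eta)$, we call $a\nu a^*$ the measure of $a\cdot q$.
We also use semiclassical measures on $\T$. Here $T^*\T$ is identified with the space of oriented lines,
in such a way that $\omega\mapsto\e^{-\i\omega\cdot x/h}$ lives on the lines through $x$.

\section{An Auxiliary Functional}
\label{Aux}

\noindent
On $L^2(\R)$, let $\Pi_+=\one_{[0,\infty)}(D)$ and $\Pi_-=1-\Pi_+$ be the Riesz projections, with ranges $H_\pm$.
The parity $Rf(\zeta)=f(-\zeta)$ exchanges $H_+$ and $H_-$. We set
$$J_\pm f(E)=\one_{\{E>0\}}\,(2\sqrt E)^{-1/2}f(\pm\sqrt E),$$
so that $\|f\|^2=\|J_+f\|^2+\|J_-f\|^2$, and we define
$$Q(f)=\|\Pi_+J_+f\|^2+\|\Pi_+J_-f\|^2.$$
This functional is known in quantum mechanics, in connection with arrival times
and Lyapunov operators \cite{KIJ,SSMH}. Clearly $Q(Rf)=Q(f)$ and, for $t>0$,
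\begin{equation}
\label{DECR}
Q(f)-Q(\e^{-\i t\zeta^2}f)=\sum_\pm\|\one_{[0,t]}(D)J_\pm f\|^2\geq0.
\end{equation}

\begin{lemma}
\label{CUT}
We have $Q(f)=Q(\Pi_+f)+Q(\Pi_-f)$. Moreover, if $f$ is supported in $[0,\infty)$, then
$\|\Pi_\pm f\|^2\leq2\|\Pi_\pm J_+f\|^2$.
\end{lemma}

\begin{proof}
Identify $L^2(\R)$ with $L^2(\R^+)^2$. The bounded operators on $L^2(\R^+)$ commuting with dilations
are Mellin multipliers, and so commute with each other. The operator of the form $Q$ is diagonal with two
equal entries of this kind, while $\Pi_+$ is a matrix of such entries. Hence the two commute, which is the first claim.

The Fourier transform of $\one_{\{\zeta>0\}}\zeta^{-1/2+\i a}$ has squared modulus
$\pi|s|^{-1}\e^{\pm\pi a}/\cosh\pi a$ for $\pm s>0$, and $J_+$ replaces $a$ with $a/2$.
Denoting by $\tilde f$ the unitary Mellin transform, we obtain
$$\|\Pi_\pm f\|^2=\int\frac{|\tilde f(a)|^2}{1+\e^{\mp2\pi a}}\,\d a,\qquad
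\|\Pi_\pm J_+f\|^2=\int\frac{|\tilde f(a)|^2}{1+\e^{\mp\pi a}}\,\d a,$$
and the second claim follows.
\end{proof}

\begin{lemma}
\label{RIGID}
Let $f_n$ be bounded in $L^2(\R)$, and let $t_n>0$. If
$Q(f_n)-Q(\e^{-\i t_n\zeta^2}f_n)\to0$, then
$$\Pi_\pm(\e^{-\i t_n\zeta^2}f_n)-\e^{-\i t_n\zeta^2}\Pi_\pm f_n\to0.$$
\end{lemma}

\begin{proof}
By dilation we take $t_n=1$. By \eqref{DECR}, linearity and parity, we may assume that $f_n$ is supported in $[0,\infty)$.
Then $\Phi_n=J_+f_n$ satisfies $\one_{[0,1]}(D)\Phi_n\to0$.
Any weak limit of $\Phi_n$ is supported in a half-line, and its Fourier transform vanishes on an interval.
Thus $\Phi_n\rightharpoonup0$.

Fix $\eps>0$. The part of $f_n$ where $\zeta^2<\eps$ contributes at most $2\eps\|f_n\|$ to the commutator.
Removing it preserves the hypothesis, since $\one_{[0,1]}(D)\one_{[0,\eps]}$ is compact.
So we may assume that $\Phi_n$ is supported in $[\eps,\infty)$.

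Let $m$ be smooth, with $m=0$ on $(-\infty,0]$ and $m=1$ on $[1,\infty)$. Away from the diagonal, the kernel of $m(D)$
is smooth and rapidly decreasing. Hence $\one_{\{E<0\}}m(D)\one_{\{E>\eps\}}$ is compact, and
\begin{align*}
\Phi_n^+&:=\one_{\{E>0\}}m(D)\Phi_n=\one_{[1,\infty)}(D)\Phi_n+o(1),\\
\Phi_n^-&:=\Phi_n-\Phi_n^+=\Pi_-\Phi_n+o(1).
\end{align*}
Accordingly, both $\Phi_n^\pm$ and $\e^{-\i E}\Phi_n^\pm$ belong to $H_\pm$ up to $o(1)$.
Write $f_n=f_n^++f_n^-$, with $f_n^\pm$ supported in $[0,\infty)$ and $J_+f_n^\pm=\Phi_n^\pm$.
By Lemma~\ref{CUT}, both $f_n^\pm$ and $\e^{-\i\zeta^2}f_n^\pm$ belong to $H_\pm$ up to $o(1)$, and we are done.
\end{proof}

\section{Quasimodes and their Boundary Values}
\label{Qua}

\noindent
In this section and in the next one, we assume that \eqref{G} holds while $S(t)$ is {\it not} exponentially stable.

\subsection{Elastic quasimodes}
Note that, by the trace inequality,
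\begin{equation}
\label{LAYER}
\int_{{\rm dist}(x,\partial\Omega)<\eps h}|F|^2\,\d x\leq C\eps\big[\|F\|^2+h^2\|\nabla F\|^2\big],
\qquad F\in H^1(\Omega).
\end{equation}

\begin{lemma}
\label{QUASI}
There exist $h\to0$ and $U\in(H^2\cap H_0^1)^2$, with $U$, $h\nabla U$ and $h^2\nabla^2U$ bounded in $L^2(\Omega)$, such that
$$(h^2L+1)U=hf,\qquad\|f\|\to0,\qquad\|h\dv U\|\to0,\qquad\|h\curl U\|^2\to\tfrac12.$$
Besides, if $n$ is the outer normal, the sequence
$$g=h\partial_nU+(\kappa^{-2}-1)h(\dv U)n$$
is bounded in $L^2(\partial\Omega)$.
\end{lemma}

\begin{proof}
Since \eqref{PRUSS} fails, Lemma~\ref{NOEIG}, the compactness of the resolvent and complex conjugation provide
$h\to0$ and unit vectors $z=(u,v,\theta)$ with $(\i h^{-1}-\A)z\to0$. By \eqref{DISS}, $\nabla\theta\to0$. Hence
$$v=\i h^{-1}u-f_1,\qquad(M-h^{-2})u=\i h^{-1}f_1+f_2,$$
where $f_1\to0$ in $H_0^1$ and $f_2\to0$ in $L^2$.
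Let $P=\one_{[1/2,2]}(h^2M)$. Off this spectral interval we have $|M-h^{-2}|\geq\frac13(M+h^{-2})$, and so
$$\|(M+h^{-2})^{1/2}(1-P)u\|\leq3\|f_1\|+3h\|f_2\|\to0.$$
Set $U=h^{-1}Pu$. Since $h^{-1}\|Pf_1\|\leq C\|\nabla f_1\|$, the equation holds with $f\to0$.
The bounds follow from elliptic regularity, and both $\|U\|^2$ and $h^2\langle MU,U\rangle$ tend to $\frac12$.

Calling $p=h\dv U$, the heat equation reads $\i\delta p=\gamma h\Delta\theta+o(1)$ in $L^2$.
We multiply it by $\min\{1,{\rm dist}(x,\partial\Omega)/\eps h\}\,\bar p$ and integrate by parts.
For fixed $\eps$, this shows that $p\to0$ outside the layer in \eqref{LAYER}.
Therefore $p\to0$ in $L^2(\Omega)$, and $\|h\curl U\|^2\to\frac12$.

Finally, place the origin in $\Omega$ and multiply the equation by $x\cdot\nabla\bar U$. We get the Rellich identity
$$\int_{\partial\Omega}(x\cdot n)\,h^2\big[|\partial_nU|^2+(\kappa^{-2}-1)|\dv U|^2\big]=2\|U\|^2+o(1),$$
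which bounds $g$.
\end{proof}

\subsection{The global relations}
We test the equation against plane waves, in the spirit of \cite{FOK}.
Let $w=h\curl U$, extended by zero. For $q\in L^2(\partial\Omega)^2$, $\xi\in\R^2$ and $\omega\in\T$, let
$$\SS[q](\xi)=h^{-1/2}\int_{\partial\Omega}\xi^\perp\cdot q\,\e^{-\i\xi\cdot x/h},\qquad
\PP[q](\omega)=h^{-1/2}\int_{\partial\Omega}\omega\cdot q\,\e^{-\i\kappa\omega\cdot x/h}.$$
For every smooth $V$, the Green formula gives
\begin{equation}
\label{GREEN}
\int_{\partial\Omega}g\cdot V=\int_\Omega f\cdot V-\frac1h\int_\Omega U\cdot(h^2L+1)V.
\end{equation}
Fix a smooth function $\varphi$. Choosing $V=h\nabla^\perp(\varphi\e^{-\i\xi\cdot x/h})$ and using \eqref{AH}, we find
\begin{equation}
\label{SREL}
\frac{1-|\xi|^2}{h}\,\F(\varphi w)=-\i\SS[\varphi g]+2\i\,\xi\cdot\F(w\nabla\varphi)+o(1).
\end{equation}
The remainder tends to zero in $L^2_{\rm loc}(\R^2)$, and also in $L^2$ of the circles $|\xi|=\rho$,
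uniformly for $\frac12\leq\rho\leq\frac32$.
The choice $V=h\nabla(\varphi\e^{-\i\kappa\omega\cdot x/h})$ produces $h\dv U$ in place of $w$. Hence
\begin{equation}
\label{GLOB}
\SS[g]\to0\qquad\text{and}\qquad\PP[\varphi g]\to0\qquad\text{in }L^2(\T).
\end{equation}

Let $g_\Gamma$ be the restriction of $g$ to a closed side $\Gamma$. Then $\SS[g_\Gamma]$ and $\PP[g_\Gamma]$ are
bounded in $L^2(\T)$. Away from the directions parallel to $\Gamma$, this is the Plancherel theorem.
Near those directions, it follows from \eqref{SREL}-\eqref{GLOB}, taking $\varphi=1$ near $\Gamma$ and $\varphi=0$ near
the other side parallel to $\Gamma$, if any.

\subsection{The measure on a side}
Given $\Gamma$, we use coordinates in which $\Gamma\subset\{x_2=0\}$ and $\Omega\subset\{x_2>0\}$,
and we call $\nu_\Gamma$ the semiclassical measure of $g_\Gamma$. We introduce the vectors
\begin{align*}
a_\pm(\eta)&=\big(\mp\sqrt{1-\eta^2},\,\eta\big),&&|\eta|<1,\\
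b_\pm(\eta)&=\big(\eta,\,\pm\sqrt{\kappa^2-\eta^2}\big),&&|\eta|<\kappa,\\
b(\eta)&=(\eta,\,-\i\varrho),\quad\varrho=\sqrt{\eta^2-\kappa^2},&&|\eta|\geq\kappa.
\end{align*}
Up to a sign and the choice of the origin, $\SS[g_\Gamma]$ equals $a_\pm\cdot\hat g_\Gamma(\eta)$ at
$\omega=(\eta,\pm\sqrt{1-\eta^2})$. Similarly, $\kappa\PP[g_\Gamma]$ equals $b_\pm\cdot\hat g_\Gamma(\eta)$ at $\omega=b_\pm/\kappa$.
The measure of $\SS[g_\Gamma]$ is carried by the lines meeting $\Gamma$. On the transversal ones, it is
a positive smooth multiple of the measure of $a_\pm\cdot g_\Gamma$, once $(x,\eta)$ is identified with the line through $x$ with direction $\omega$.

\begin{lemma}
\label{EVAN}
If $|\eta_0|\geq\kappa$, the measure of $b\cdot g_\Gamma$ vanishes on $\Gamma\times\{\eta_0\}$, endpoints included.
\end{lemma}

\begin{proof}
For $|\eta|>\kappa$, take $V=b(\eta)\e^{-(\i\eta x_1+\varrho x_2)/h}$ in \eqref{GREEN}. Then $(h^2L+1)V=0$.
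The Cauchy-Schwarz inequality on the other sides yields, for bounded $\eta$,
$$|b(\eta)\cdot\hat g_\Gamma(\eta)|\leq C\varrho^{-1/2}+r(\eta),\qquad\|r\|\leq C\|f\|\to0,$$
and $\varrho^{-1}$ is locally integrable in $\eta$. For $|\eta|<\kappa$, the boundedness of $\PP[g_\Gamma]$ and a change of variable give
$$\int_{\kappa-\eps<|\eta|<\kappa}|b_+\cdot\hat g_\Gamma|^2\,\d\eta\leq C\sqrt\eps.$$
Since $b_+$ and $b$ agree in the limit at $|\eta|=\kappa$, no mass concentrates at $\eta_0$.
\end{proof}

We will use twice the following elementary facts.
\begin{equation}
\label{ALG}
\parbox{.85\textwidth}{For $|\eta|<\kappa$, the pairs $a_+,b_+$ and $a_-,b_-$ are linearly independent.
So is the pair $b_+,b_-$ if $\eta\neq0$.
On the kernel of $b_\pm(0)$, and on the kernel of $b(\eta)$ for $\kappa\leq|\eta|<1$, the forms $a_+$ and $a_-$
are nonzero and differ by a factor of modulus one.}
\end{equation}
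Indeed, those kernels are spanned by $(1,0)$ and $(\i\varrho,\eta)$, where $a_\pm$ takes the values
$\mp1$ and $\eta^2\mp\i\varrho\sqrt{1-\eta^2}$, respectively.

\begin{lemma}
\label{SUPP}
Let $(x,\eta)$ belong to the support of $\nu_\Gamma$, where $|\eta|<1$ and $x$ is not a vertex. Then an isothermal
diagonal is reflected at $x$ with tangential velocity $\eta$. In particular, there are finitely many such pairs.
\end{lemma}

\begin{proof}
Let $\varphi$ vanish near all the sides other than $\Gamma$. By \eqref{GLOB}, the measures of $b_\pm\cdot\varphi g$
vanish for $|\eta|<\kappa$. Next, $\varphi U$ solves the same equation as $U$, with $f$ replaced by a bounded sequence.
Testing it with the field $V$ of the previous proof, we see that $b\cdot\widehat{\varphi g}=O(\sqrt h)$ in
$L^2_{\rm loc}(\{|\eta|>\kappa\})$. Together with Lemma~\ref{EVAN}, this shows that
the measure of $b\cdot\varphi g$ vanishes for $|\eta|\geq\kappa$.

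Thus, by \eqref{ALG}, over the interior of $\Gamma$ and for $|\eta|<1$ the support of $\nu_\Gamma$ avoids
the set $0<|\eta|<\kappa$, and coincides with the support of the measure of either $a_\pm\cdot g_\Gamma$.

Now let a line cross $\partial\Omega$ at interior points of $\Gamma$ and $\Gamma'$.
No other side meets the nearby lines. So, by \eqref{GLOB}, the measures of $\SS[g_\Gamma]$ and $\SS[g_{\Gamma'}]$ agree there.
It follows that the billiard path through $(x,\eta)$ stays in the supports, and is isothermal, in both time directions until it meets a vertex.
By \eqref{G}, it does meet one in each direction.
\end{proof}

\begin{lemma}
\label{ATOM}
For some side $\Gamma$, the measure $\nu_\Gamma$ has an atom in $\Gamma\times(-1,1)$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{SUPP}, for $|\eta|<1$ every $\nu_\Gamma$ is then carried by the vertices.
Let ${\mathfrak m}_\varphi$ be the vague limit of $h^{-1}|\F(\varphi w)|^2\d\xi$.
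From \eqref{LAYER} we have $\|w(\cdot+hy)-w\|^2\leq C|y|$ for $|y|\leq1$, so no mass escapes to infinity and ${\mathfrak m}_1\neq0$.
The right-hand side $Z_\varphi$ of \eqref{SREL} is bounded in $L^2_{\rm loc}(\R^2)$, so ${\mathfrak m}_\varphi$ is carried by $\T$.
Let $I\subset\T$ be an open arc and $\eps>0$. We write $|\xi|=1+hr$, and use \eqref{AH} for $|r|<\eps$ and \eqref{SREL} elsewhere. This gives
\begin{equation}
\label{MASS}
{\mathfrak m}_\varphi(I)\leq C\eps+C\limsup_{h\to0}\int_{\eps<|r|<1/2h}\|Z_\varphi((1+hr)\,\cdot)\|^2_{L^2(I)}\,\frac{\d r}{r^2}.
\end{equation}
We will show that ${\mathfrak m}_1=0$, a contradiction.

Assume first that $\overline I$ contains no direction parallel to a side, and take $\varphi=1$.
The norm in \eqref{MASS} is then bounded uniformly in $r$ and $h$.
Let $\{\varphi_x\}$ be a smooth partition of unity indexed by the vertices, with $\varphi_x=1$ near $x$.
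As the measures $\nu_\Gamma$ are carried by the vertices, for fixed $r$ we have
$$\SS[g]((1+hr)\omega)=\sum_x\e^{-\i r\omega\cdot x}\SS[\varphi_xg](\omega)+o(1)\qquad\text{in }L^2(I).$$
Near $\overline I$, the measure of $\SS[\varphi_xg]$ has no atoms and is carried by the lines through $x$.
These measures are therefore mutually singular. Since $\sum_x\SS[\varphi_xg]\to0$, each term tends to zero in $L^2(I)$.
Dominated convergence gives ${\mathfrak m}_1(I)=0$.

Let now $\omega_0=(1,0)$ be parallel to $\Gamma\subset\{x_2=0\}$. Let $\varphi=\varphi(x_2)$ equal $1$ near $\Gamma$
and vanish near the other side parallel to $\Gamma$, if any.
We apply the argument leading to \eqref{MASS} to the odd extension of $\varphi w$ across $x_2=0$.
This doubles the Fourier mass of every strip $|\xi_1-1|<c$, and replaces $Z_\varphi$ by
$Z_\varphi(\xi_1,\xi_2)-Z_\varphi(\xi_1,-\xi_2)$. Let $I$ be centered at $\omega_0$, and consider the
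contributions to the squared norm of this difference.
\begin{itemize}
\item The side $\Gamma$ gives a multiple of $\xi_2\,\omega_0\cdot\hat g_\Gamma(\xi_1)$, contributing at most $C|I|$.
\item The term $\xi_2\F(w\varphi')$ contributes at most $C|I|^2$, by \eqref{AH}.
\item The transversal sides give uniformly bounded terms. For fixed $r$, their upper limit is controlled by the
mass of their measures over $\overline I$, which tends to zero with $|I|$.
\end{itemize}
Letting $|I|\to0$ and then $\eps\to0$, we get ${\mathfrak m}_\varphi(\{\omega_0\})=0$.
If there is no other side parallel to $\Gamma$, we can take $\varphi=1$. Otherwise, the same argument applies to that side and $1-\varphi$.
In both cases ${\mathfrak m}_1(\{\omega_0\})=0$.
\end{proof}

\section{Proof of Theorem \ref{MAIN} (Sufficiency)}
\label{Suf}

\noindent
We keep the assumptions of Section~\ref{Qua}, and derive a contradiction when $\kappa$ is nonresonant.
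A sequence in $L^2(\R)$ is called {\it null} if it tends to zero, and $F\simeq G$ means that $F-G$ is null.

\subsection{Half-beams}
We mark on $\partial\Omega$ the vertices and the finitely many reflection points of isothermal diagonals.
Let $\{\varphi_x\}$ be a smooth partition of unity near $\partial\Omega$ indexed by the marked points.
We require that $\varphi_x=1$ near $x$, and that on $\partial\Omega$ it is supported strictly between the two neighbors of $x$.
A {\it half-side} is a pair $e=(x,\tau)$, where $x$ is marked and $\tau$ is a unit vector pointing from $x$ along $\partial\Omega$.
Cutting each $\varphi_xg$ at $x$, we obtain $g=\sum_eg_e$. We use coordinates with origin $x$ and first axis $\tau$, so that
$$\hat g_e(\eta)=h^{-1/2}\int_0^\infty g_e(x+s\tau)\e^{-\i\eta s/h}\,\d s\in H_-.$$
By Lemma~\ref{SUPP}, for $|\eta|<1$ the measure of $g_e$ is carried by $s=0$.

A pair $(e,\eta_0)$ with $|\eta_0|<1$ is {\it active} if the vague limit of $|\hat g_e|^2\d\eta$ has an atom at $\eta_0$.
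Active pairs exist by Lemma~\ref{ATOM}, and they are at most countable.
So we can choose $\eps=\eps_h\to0$ slowly enough that the whole mass of each atom comes from the window $|\eta-\eta_0|<\eps^2$.
In particular, for every $e$ and $\eta_0\in(-1,1)$,
\begin{equation}
\label{WIN}
\int_{\eps^2<|\eta-\eta_0|<\sqrt\eps}|\hat g_e|^2\,\d\eta\to0.
\end{equation}

Given $\omega\in\T$, let $\omega_\zeta$ be its rotation by the angle $2\arcsin(\zeta/2)$, so that
\begin{equation}
\label{COS}
\omega_\zeta\cdot\omega=1-\zeta^2/2.
\end{equation}
If $\omega$ is transversal to $e$, we define the shear and pressure {\it half-beams}
$$\gs_{e,\omega}(\zeta)=\one_{\{|\zeta|<\eps\}}\,\omega_\zeta^\perp\cdot\hat g_e(\omega_\zeta\cdot\tau),\qquad
\gp_{e,\omega}(\zeta)=\one_{\{|\zeta|<\eps\}}\,\omega_\zeta\cdot\hat g_e(\kappa\,\omega_\zeta\cdot\tau).$$
They are the restrictions of $\SS[g_e]$ and $\PP[g_e]$ to a shrinking arc, with the phase centered at $x$, and their norms converge.
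We say that they belong to the pairs $(e,\omega\cdot\tau)$ and $(e,\kappa\,\omega\cdot\tau)$, respectively.
They are {\it outgoing} if $\omega\cdot n<0$ on $e$, and {\it incoming} if $\omega\cdot n>0$.
The {\it axis} of a half-beam is the oriented line through $x$ with direction $\omega$.

\begin{lemma}
\label{HARDY}
Up to a null sequence, a half-beam lies in $H_-$ if $e$ is on the left of its axis, and in $H_+$ if $e$ is on the right.
\end{lemma}

\begin{proof}
Let the half-beam belong to $(e,\eta_0)$. By \eqref{WIN}, $\hat g_e\simeq F_1+F_2$, where $F_1$ and $F_2$ are the restrictions
to $|\eta-\eta_0|<\eps^2$ and $|\eta-\eta_0|>\sqrt\eps$. The Hilbert-Schmidt norm of the Cauchy kernel between these sets tends to zero.
Since $\Pi_+\hat g_e=0$,
$$\|\Pi_+F_1\|^2=-\langle\Pi_+F_2,F_1\rangle+o(1)\to0.$$
A smooth increasing change of variable, acting unitarily, alters the Cauchy kernel by a locally bounded kernel,
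which is negligible on a shrinking interval. A decreasing one also exchanges $\Pi_+$ and $\Pi_-$.
Finally, the derivative of $\omega_\zeta\cdot\tau$ at $\zeta=0$ is $\omega^\perp\cdot\tau$.
\end{proof}

For $\kappa\leq|\eta_0|<1$, Lemma~\ref{EVAN} shows that the transform of $b(\eta_0)\cdot\varphi_xg_\Gamma$ is null on the
window around $\eta_0$. If two half-sides at $x$ lie on $\Gamma$, their contributions are asymptotically orthogonal by the last proof. Hence
\begin{equation}
\label{POL}
\one_{\{|\eta-\eta_0|<\sqrt\eps\}}\,b(\eta_0)\cdot\hat g_e\simeq0,\qquad\kappa\leq|\eta_0|<1.
\end{equation}

\subsection{Propagation along a line}
Let $\ell$ be an oriented line with direction $\omega$ through a marked point.
In \eqref{SREL}, take $\varphi$ depending only on $\omega^\perp\cdot x$, equal to $1$ near $\ell$ and to $0$ near
the marked points off $\ell$. Then $\omega_\zeta\cdot\nabla\varphi=O(\eps)$, so $\SS[\varphi g](\omega_\zeta)$ is null on $|\zeta|<\eps$.
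On a half-side parallel to $\ell$, the function $\varphi$ is constant. On a transversal one, it can be replaced
by its value at the marked point, which carries the measure of $g_e$. Therefore
\begin{equation}
\label{LINE}
\one_{\{|\zeta|<\eps\}}\sum_{e=(x,\tau),\ x\in\ell}\SS[g_e](\omega_\zeta)\simeq0.
\end{equation}
There are three cases.

\smallskip
\noindent
{\bf (a)} {\it The line touches $\overline\Omega$ only at a vertex.}
Of the two half-sides $e,e'$ at this vertex, one is outgoing and the other incoming. From \eqref{LINE}, and from
\eqref{GLOB} with $\varphi=\varphi_x$,
\begin{equation}
\label{SHORT}
\gs_{e',\omega}\simeq-\gs_{e,\omega},\qquad\gp_{e',\omega}\simeq-\gp_{e,\omega}.
\end{equation}

\noindent
{\bf (b)} {\it The line enters $\Omega$ at $x$ and leaves it at $x'$.}
Let $G$ be the sum of the two outgoing shear half-beams at $x$, and $G'$ the sum of the two incoming ones at $x'$.
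The sum is understood to be zero at an unmarked point.
By Lemma~\ref{HARDY}, these half-beams equal $\Pi_\pm G$ and $\Pi_\pm G'$ up to null sequences. By \eqref{COS} and \eqref{LINE},
\begin{equation}
\label{FLIGHT}
G'\simeq-\e^{2\i t}\e^{-\i t\zeta^2}G,\qquad t=\frac{|x'-x|}{2h}.
\end{equation}
At each endpoint, the two pressure half-beams have null sum by \eqref{GLOB}, and lie in opposite Hardy spaces.
Thus they are null.

\smallskip
\noindent
{\bf (c)} {\it The line contains a side $[x,x']$.}
The only transversal half-sides based on $\ell$ are an outgoing one $e$ at $x$ and an incoming one $e'$ at $x'$.
With the origin on $\ell$, the contribution of the side to \eqref{LINE} is even in $\zeta$, except for a term bounded by
$|\zeta||\hat g_\Gamma(1-\zeta^2/2)|$. This term has squared norm $O(\eps)$.
Taking odd parts, we find that \eqref{FLIGHT} holds with
$$G=\frac{1-R}{\sqrt2}\,\gs_{e,\omega},\qquad G'=\frac{1-R}{\sqrt2}\,\gs_{e',\omega}.$$
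Since $R$ exchanges $H_+$ and $H_-$, Lemmas~\ref{CUT} and~\ref{HARDY} give
$$\|G\|=\|\gs_{e,\omega}\|+o(1),\qquad Q(G)=Q(\gs_{e,\omega})+o(1),$$
and the same for $G'$. Similarly, \eqref{GLOB} with $\varphi=\varphi_x$ gives $(1-R)\gp_{e,\omega}\simeq0$.
Hence $\gp_{e,\omega}$ is null, and so is $\gp_{e',\omega}$.

\subsection{The law of reflection}
Nonresonance is used only in the next lemma.

\begin{lemma}
\label{REFL}
There are finitely many active pairs, and none of them has $0<|\eta|<\kappa$.
If $\omega^*$ is the mirror image of $\omega$ in $e$, then
$$\gs_{e,\omega^*}\simeq c\,R\,\gs_{e,\omega}\qquad\text{with }|c|=1.$$
These half-beams are nonnull exactly when $(e,\omega\cdot\tau)$ is active.
\end{lemma}

\begin{proof}
By \eqref{ALG} and \eqref{POL}, every active pair has a nonnull outgoing half-beam and a nonnull incoming one,
of shear or pressure type.

Let $(e,\eta)$ be active, with $e$ based at a vertex $x$, and consider a nonnull outgoing half-beam.
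If its axis is of type (a), then $(e',T_k(\eta))$ is active by \eqref{SHORT}. Here $k=1$ for shear and $k=\kappa$ for pressure.
Otherwise the half-beam is of shear type, and we claim that $\eta\in D_x$. This is clear in case (c).
In case (b), $G'$ is nonnull by \eqref{FLIGHT}. So either $x'$ is a vertex, or Lemma~\ref{SUPP} applies at $x'$.
In both situations, $[x,x']$ is the first segment of an isothermal diagonal.

By \eqref{MONO}, each step of type (a) increases $\eta$ by a fixed amount. Thus a bounded number of steps leads from $\eta$ to $D_x$.
In the same way, following incoming half-beams backwards leads to $-D_x$.
As $D_x$ is finite, there are finitely many active pairs at $x$. The other marked points are covered by Lemma~\ref{SUPP}.

A nonnull pressure half-beam would have an axis of type (a), and so would join two active pairs by the map $T_\kappa$.
Continuing this chain in both directions would make $\kappa$ resonant.
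Hence all pressure half-beams are null. That is, $b_\pm\cdot\hat g_e$ is null on every window centered in $(-\kappa,\kappa)$.
The remaining claims follow from \eqref{ALG} and \eqref{POL}, since $\omega^*_\zeta\cdot\tau=\omega_{-\zeta}\cdot\tau$.
\end{proof}

\subsection{Conclusion of the proof}
By Lemma~\ref{REFL}, there are finitely many nonnull shear half-beams, and
$$\sum_{\rm outgoing}Q(\gs_{e,\omega})-\sum_{\rm incoming}Q(\gs_{e,\omega})\to0.$$
We group the terms according to their axes. The lines of type (a) contribute $o(1)$ by \eqref{SHORT}.
Using Lemma~\ref{CUT} and \eqref{FLIGHT}, we are left with
$$\sum_{\ell\text{ of type (b) or (c)}}\big[Q(G)-Q(\e^{-\i t\zeta^2}G)\big]\to0.$$
Every term is nonnegative by \eqref{DECR}, and so tends to zero. For a line of type (b), Lemma~\ref{RIGID} now yields
$$\|\Pi_\pm G'\|-\|\Pi_\pm G\|\to0.$$
Hence the left half-beams at $x$ and $x'$ have the same limiting norm, and so do the right ones.

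In all three cases we have obtained the same rule. If $\gs_{e,\omega}$ is outgoing and nonnull,
then the rays with direction $\omega$ from the points of $e$ close to its base land on a half-side $e'$, close to its base,
and $\gs_{e',\omega}$ is nonnull. By Lemma~\ref{REFL}, their reflection on $e'$ is not converting,
and $\gs_{e',\omega^*}$ is again outgoing and nonnull.

Since active pairs exist, the rule can be started, and then applied any number $N$ of times.
A ray leaving the first half-side close enough to its base, but not from the base itself,
follows these $N$ steps without meeting a vertex. It is an isothermal trajectory with $N$ reflections, against \eqref{G}.
\qed

\section{Proof of Theorem \ref{MAIN} (Necessity)}
\label{Nec}

\noindent
Suppose that \eqref{G} fails. We disprove \eqref{PRUSS} by geometric optics, as done for smooth domains in \cite{KOC,LZ}.
A sufficiently short trajectory meets at most two sides, which are adjacent, and so has a bounded number of reflections.
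Hence there are isothermal trajectories of arbitrarily large length $\Lambda$, whose endpoints are not vertices.

Fix one of them, and assume for the moment that its oriented segments are distinct.
For the $j$-th segment, with direction $\omega_j$, let $(t_j,y_j)$ be Cartesian coordinates such that $y_j=0$ on the segment,
and $t_j$ agrees there with the arclength of the trajectory.
Let $A\neq0$ be smooth and even with small support, and let $0\neq B\in C_c^\infty(0,\Lambda)$ satisfy
$\|B'\|\leq4\Lambda^{-1}\|B\|$. For constants $|c_j|=1$ to be chosen, set
$$\Psi=\sum_jc_jA(y_j)B(t_j)\e^{\i t_j/h}\qquad\text{in }\Omega.$$
The terms are asymptotically orthogonal, since any two have different directions or disjoint supports.
Their supports unfold to a straight strip. Thus $U_0=h\nabla^\perp\Psi$ satisfies
\begin{equation}
\label{WKB}
\|U_0\|\to\|A\|\|B\|,\qquad h^{-1}\|(h^2L+1)U_0\|\to2\|A\|\|B'\|.
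\end{equation}

We correct the boundary values one reflection at a time. In coordinates adapted to the side,
the two directions involved are $(\eta,\mp\sigma)$, with $\sigma=\sqrt{1-\eta^2}$.
On $x_2=0$, the corresponding terms of $\Psi$ are $c_j$ and $c_{j+1}$ times the same function
$K(x_1)\e^{\i\eta x_1/h}$. Here $K$ is a fixed test function times a constant of modulus one.
If $\eta=0$, we take $c_{j+1}=c_j$ and $\Phi_j=0$. Otherwise $|\eta|\geq\kappa$, and we take
$$c_{j+1}=-\frac{\eta^2-\i\varrho\sigma}{\eta^2+\i\varrho\sigma}\,c_j,\qquad
\Phi_j=\frac{\sigma(c_{j+1}-c_j)}{\eta}\,K(x_1)\,\psi\Big(\frac{x_2}{\sqrt h}\Big)\e^{(\i\eta x_1-\varrho x_2)/h},$$
where $\psi\in C_c^\infty(\R)$ equals $1$ near zero. The support of $\Phi_j$ in $\Omega$ has area $O(\sqrt h)$, and
$(h^2L+1)h\nabla\Phi_j=O(h)$ uniformly, also when $\varrho=0$. So
$$\|h\nabla\Phi_j\|=O(h^{1/4}),\qquad\|(h^2L+1)h\nabla\Phi_j\|=O(h^{5/4}).$$
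By our choice of the constants, adding $h\nabla\Phi_j$ reduces the boundary value due to this reflection to
$hK_j(x_1)\e^{\i\eta x_1/h}$, with $K_j$ bounded in $C_c^\infty$.
We remove it by subtracting $hK_j(x_1)\e^{\i\eta x_1/h}\psi(x_2/h)$, at the price of an error $O(h^{3/2})$ in the equation.
The result is a field $U\in(H^2\cap H_0^1)^2$ satisfying \eqref{WKB}, with $\|U-U_0\|\to0$.

Let $\theta\in H^2\cap H_0^1$ solve $\i h^{-1}\theta-\gamma\Delta\theta=-\i\delta\dv U$.
Since $\dv U_0=0$, we have $\gamma\|\nabla\theta\|\leq\delta\|U-U_0\|\to0$. The vector $z=(hU,\i U,\theta)$ satisfies
$$(\i h^{-1}-\A)z=\big(0,\,-h^{-1}(h^2L+1)U+\delta\nabla\theta,\,0\big).$$
Therefore the constant in \eqref{PRUSS} is at most $8/\Lambda$.

If an oriented segment is repeated, the trajectory contains a periodic isothermal orbit.
We then sum over one period with $B=1$, and choose $h\to0$ so that the phases match at the closing reflection.
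The second limit in \eqref{WKB} is now zero. In either case, \eqref{PRUSS} cannot hold with $c>0$.
\qed

\section{More on Right Triangles}
\label{Tri}

\noindent
We finally prove Theorem~\ref{TRI}. Condition \eqref{G} and resonance are invariant under similarities, so we take the vertices
$$O=(0,0),\qquad X=(1,0),\qquad Y=(1,\tan\alpha),\qquad0<\alpha\leq\pi/4.$$

\subsection*{Case $\boldsymbol{\chi\leq0}$}
Consider a ray leaving the hypotenuse normally, close to the altitude through $X$.
It is reflected once by each leg, and returns normally to the hypotenuse.
It is therefore periodic, with angles of incidence $0$, $\alpha$ and $\frac\pi2-\alpha$.
None of them is converting, so \eqref{G} fails.

\subsection*{Case $\boldsymbol{\chi>0}$}
Now $\alpha<\pi/4$. We follow the horizontal component $v_1$ of the velocity along an isothermal trajectory.
It is unchanged on $OX$, and goes from positive to negative on $XY$.
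On the hypotenuse it goes from $\sin(\iota-\alpha)$ to $\sin(\iota+\alpha)$, where $\iota$ is the signed angle of incidence.

Call a {\it turn} a passage from $v_1<0$ to $v_1\geq0$. A turn requires $|\iota|\leq\alpha$, and hence $\iota=0$, because $\sin\alpha<\kappa$.
The new velocity is $(\sin\alpha,-\cos\alpha)$. After at most one reflection on $XY$, such a ray reaches $OX$
with the converting incidence $\alpha$. So the trajectory ends within two segments after a turn.
Between two reflections on $XY$ there must be a turn, and there are at most $\pi/\alpha+1$ consecutive reflections
on the other two sides. This proves \eqref{G}.

Next we list the isothermal diagonals other than the sides. Note that a segment reaching $O$ through $\Omega$ comes from
the interior of $XY$, with slope less than $\tan\alpha<\cot\alpha$. Thus a diagonal containing a turn ends at $X$ immediately afterwards,
and it is the altitude covered twice.
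Suppose that neither the diagonal nor its reverse contains a turn.
If it starts at $X$ or $Y$, then $v_1<0$ throughout. It can never hit $XY$ again, and so it cannot reach any vertex.
If both ends are at $O$, it is reflected on $XY$ exactly once, and goes straight back to $O$.
This would be a normal reflection, which is impossible.
Hence the doubled altitude is the only isothermal diagonal besides the sides.

It remains to examine resonance. At $X$ we have $T_k(\eta)=\sqrt{k^2-\eta^2}$ for $-k<\eta<0$, so the maps cannot be composed.
Also, $D_X=\{0,\sin\alpha,\cos\alpha,1\}$ and $\cos\alpha>\kappa$. Resonance at $X$ thus forces $2\sin^2\alpha=\kappa^2$.
At a vertex with angle $\beta\in\{\alpha,\frac\pi2-\alpha\}$, resonance means that some composition sends $-\cos\beta$ to $\cos\beta$.
By \eqref{MONO}, the image of $-\cos\beta$ has positive derivative in $\beta$ on the open set where it is defined,
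whereas $\cos\beta$ is decreasing. Each composition therefore excludes only isolated values of $\alpha$.
Apart from countably many angles, $\kappa$ is nonresonant, and Theorem~\ref{MAIN} applies.
\qed

\begin{remark}
As an example, the triangle with sides $5,12,13$ is not exponentially stable if $\lambda/\mu\geq119/25$.
It is exponentially stable for every transcendental $\lambda/\mu<119/25$.
\end{remark}

\end{document}
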